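\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{cite}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\StSh}{StSh}
\DeclareMathOperator{\OrientSh}{OrientSh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Analytic vector fields with the oriented shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a closed manifold carries a real-analytic vector field with the oriented shadowing property and without the standard one if and only if its dimension is at least three. Such a field with a nonwandering set made of finitely many hyperbolic rest points exists if and only if the dimension is at least four. We also prove that Lipschitz oriented shadowing is equivalent to structural stability.
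\end{abstract}
\textbf{keywords:} shadowing, analytic vector field, reparametrisation, structural stability.

\section{Introduction}

Shadowing theory asks when an approximate trajectory (pseudotrajectory) of a dynamical system stays close to an exact one; see the monograph \cite{PilBook}. Structurally stable vector fields have the shadowing property \cite{PilFlow}, and its Lipschitz form characterises them \cite{PPT}.

For a vector field the exact trajectory has to be reparametrised. The oriented shadowing property allows any increasing change of time, while the standard one allows only changes with slope close to one. Komuro \cite{Kom} showed that the two properties coincide in the absence of rest points and asked whether they always do.

Tikhomirov \cite{Tikh} gave the first counterexample, a $C^1$ vector field on $S^2\times S^2$ whose nonwandering set consists of four hyperbolic rest points. Its derivative is not H\"older continuous. He left open whether this loss of smoothness is essential and whether his example has the Lipschitz oriented shadowing property. Murakami proved that the two properties coincide if there are finitely many rest points, each Lyapunov stable in forward or backward time \cite{Mur1}, and on surfaces if the nonwandering set consists of finitely many rest points and closed trajectories \cite{Mur2}. Recently Jain, Oprocha and Rego \cite{JOR} constructed $C^\infty$ counterexamples on all closed oriented surfaces. These have infinitely many rest points and are not analytic. As far as we know, no analytic example was available in any dimension, nor any $C^2$ example with finitely many rest points.

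In this paper we determine which manifolds carry analytic examples, both with and without the hyperbolicity present in \cite{Tikh}. The hyperbolic example contains a chain $p_1\to p_2\to p_3$ of saddle-foci. Infinitely many trajectories going directly from $p_1$ to $p_3$ accumulate on this chain, which gives oriented shadowing. Their passage times satisfy a Diophantine inequality and therefore have long gaps, which rules out standard shadowing. The three-dimensional example comes from an explicit polynomial field. We also show that no example has the Lipschitz oriented shadowing property.

Several ideas are borrowed. The use of spirals to shadow along a nontransverse connection comes from \cite{PilTikh,Tikh}, and the three-dimensional example uses the idea from \cite{Tikh} of an angle growing like the logarithm of time. A different separation of passage times is used in \cite{JOR}. Broken trajectories and handles are classical tools of Morse theory. Our proof of the Lipschitz result follows the plan of \cite{PPT}.

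Section \ref{secDef} contains the definitions and results, and Section \ref{secAux} a shadowing criterion and three lemmas. The hyperbolic example is constructed in Section \ref{secConstr} and studied in Sections \ref{secOr} and \ref{secSt}. Section \ref{sec3} gives the three-dimensional example, Section \ref{secLow} excludes lower dimensions, and Section \ref{secLip} treats Lipschitz shadowing. The lemmas of Section \ref{secAux} are proved in the Appendix.

\section{Definitions and main results}\label{secDef}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $\phi(t,x)$ be the flow of a $C^1$ vector field $X$ on $M$. ``Analytic'' means real-analytic; we fix an analytic structure on $M$.

A map $g:\RR\to M$ is a \emph{$d$-pseudotrajectory} if $\dist(g(t+\tau),\phi(\tau,g(t)))<d$ for all $t\in\RR$ and $|\tau|<1$. Let $\Rep$ be the set of increasing homeomorphisms of $\RR$, and let $\Rep(a)$ consist of those $h\in\Rep$ whose difference quotients all lie in $(1-a,1+a)$.

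The field $X$ has the \emph{oriented shadowing property} ($X\in\OrientSh$) if for every $\ep>0$ there is $d>0$ such that every $d$-pseudotrajectory $g$ satisfies
\begin{equation}\label{eqsh}
\dist(g(t),\phi(h(t),y))<\ep,\quad t\in\RR,
\end{equation}
for some $y\in M$ and $h\in\Rep$. Requiring $h\in\Rep(\ep)$ gives the \emph{standard shadowing property} ($X\in\StSh$). The field has the \emph{Lipschitz oriented shadowing property} if there is $L>0$ such that, for all small $d$, every $d$-pseudotrajectory satisfies \eqref{eqsh} with $\ep=Ld$ and some $y\in M$, $h\in\Rep$.

\begin{thm}\label{thmHyp}
If $n\ge4$, then $M$ carries an analytic vector field $X\in\OrientSh\setminus\StSh$ whose nonwandering set consists of finitely many hyperbolic rest points. If $n\le3$, there is no such field, even of class $C^1$.
\end{thm}

\begin{thm}\label{thmAn}
If $n\ge3$, then $M$ carries an analytic vector field $X\in\OrientSh\setminus\StSh$ with a finite nonwandering set. If $n\le2$, every analytic field in $\OrientSh$ belongs to $\StSh$.
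\end{thm}

\begin{thm}\label{thmLip}
Let $n\ge2$. A $C^1$ vector field has the Lipschitz oriented shadowing property if and only if it is structurally stable.
\end{thm}

Theorem \ref{thmLip} removes the condition $h\in\Rep(Ld)$ from the main theorem of \cite{PPT}. Since structurally stable fields belong to $\StSh$, it also answers the Lipschitz question of \cite{Tikh} in the negative.

\begin{remark}
The second assertion of Theorem \ref{thmAn} is a short deduction from known results, including the preprint \cite{JOR} and the \'Ecalle--Ilyashenko theorem. Nothing else here depends on these two. Theorem \ref{thmHyp} makes no claim about three-dimensional fields with an infinite nonwandering set.
\end{remark}

\section{Auxiliary statements}\label{secAux}

\subsection{Broken trajectories}

We call $X$ \emph{gradient-like} if its chain recurrent set is finite. Equivalently \cite{Conley}, there are finitely many rest points, every trajectory tends to a rest point in each direction of time, and the connecting trajectories form no cycles. Throughout this subsection $X$ is gradient-like. For a rest point $\sg$, hyperbolic or not, $W^s(\sg)$ and $W^u(\sg)$ are the sets of points tending to $\sg$ as $t\to+\infty$ and $t\to-\infty$. Points other than rest points are called regular.

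A \emph{broken trajectory} $(x_1,\dots,x_m)$ consists of rest points $\sg_0,\dots,\sg_m$ and regular points $x_i\in W^u(\sg_{i-1})\cap W^s(\sg_i)$; we allow $m=0$. A sequence $(y_k,T_k)$ \emph{glues} a broken trajectory $(x_1,x_2)$ if
$$
y_k\in W^u(\sg_0)\cap W^s(\sg_2),\qquad y_k\to x_1,\qquad \phi(T_k,y_k)\to x_2 .
$$
Consider two conditions, neither of which is affected by moving the points $x_i$ along their trajectories.
\begin{enumerate}
\item[\textbf{(G)}] Every broken trajectory $(x_1,x_2)$ can be glued.
\item[\textbf{(T)}] For every sequence $\tau_k\to+\infty$, every broken trajectory $(x_1,x_2)$ can be glued with $T_k/\tau_k\to1$.
\end{enumerate}

Let $g_k$ be $d_k$-pseudotrajectories with $d_k\to0$. We say that $g_k$ \emph{converge to $(x_1,\dots,x_m)$ with marks $t_{k,i}$} if $g_k(t_{k,i})\to x_i$, $t_{k,i+1}-t_{k,i}\to+\infty$, and for every $\eta>0$ there is $R$ such that for all large $k$
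$$
\dist(g_k(t),\sg_i)<\eta\quad\text{for } t_{k,i}+R\le t\le t_{k,i+1}-R,\quad 0\le i\le m.
$$
Here $t_{k,0}=-\infty$ and $t_{k,m+1}=+\infty$.

\begin{lem}\label{lemComp}
\begin{itemize}
\item[(i)] Every such sequence $g_k$ has a subsequence converging to a broken trajectory.
\item[(ii)] Let $(x_1,\dots,x_m)$ be a broken trajectory, $y_k\in W^u(\sg_0)\cap W^s(\sg_m)$, and $\phi(s_{k,i},y_k)\to x_i$ for all $i$. Then $\phi(\cdot,y_k)$ converge to it with marks $s_{k,i}$.
\item[(iii)] If, in addition, $g_k$ converge to it with marks $t_{k,i}$, then for every $\ep>0$ and all large $k$ inequality \eqref{eqsh} holds for $g_k$, $y_k$ and some $h\in\Rep$. If $s_{k,i}=t_{k,i}$ for all $i$, one can take $h(t)=t$.
\end{itemize}
\end{lem}

\begin{proposition}\label{propCrit}
A gradient-like field belongs to $\OrientSh$ if and only if it satisfies {\rm(G)}. If it belongs to $\StSh$, it satisfies {\rm(T)}.
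\end{proposition}

\begin{proof}
Given $(x_1,x_2)$ and $\tau_k\to+\infty$, put $g_k(t)=\phi(t,x_1)$ for $t<\tau_k/2$ and $g_k(t)=\phi(t-\tau_k,x_2)$ otherwise. These are $d_k$-pseudotrajectories with $d_k\to0$. If $X\in\OrientSh$, they satisfy \eqref{eqsh} with some $y_k$, $h_k$ and $\ep_k\to0$, and we may assume $h_k(0)=0$. Since rest points are isolated, $y_k\in W^u(\sg_0)\cap W^s(\sg_2)$ for large $k$. Thus $(y_k,h_k(\tau_k))$ glues $(x_1,x_2)$. If $h_k\in\Rep(\ep_k)$, then $h_k(\tau_k)/\tau_k\to1$.

Now assume (G). We claim that for every broken trajectory and every $\eta>0$ some trajectory from $\sg_0$ to $\sg_m$ passes within $\eta$ of all the $x_i$. This is clear for $m\le1$. By induction, take such a trajectory $\gamma$ for $(x_1,\dots,x_{m-1})$ and glue a point of $\gamma$ to $x_m$. The resulting trajectories pass arbitrarily close to $x_m$ and to any given finite set of points of $\gamma$, which proves the claim.

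If $X\notin\OrientSh$, there are $\ep>0$ and $d_k$-pseudotrajectories, $d_k\to0$, none of which satisfies \eqref{eqsh}. This contradicts the claim and Lemma \ref{lemComp}.
\end{proof}

\begin{remark}\label{remLambda}
Suppose that $\sg_1$ is hyperbolic and the intersections $W^u(\sg_0)\cap W^s(\sg_1)$ and $W^u(\sg_1)\cap W^s(\sg_2)$ are transverse at $x_1$ and $x_2$. Then $(x_1,x_2)$ can be glued. Indeed, by the $\lambda$-lemma \cite{PdM}, the images of an arbitrarily small neighborhood of $x_1$ in $W^u(\sg_0)$ contain discs $C^1$-converging to a neighborhood of $x_2$ in $W^u(\sg_1)$, and these discs meet $W^s(\sg_2)$.
\end{remark}

\subsection{Two circles near a saddle-focus}

For $\rho\in\RR$ consider the linear system in $\CC^2$
\begin{equation}\label{eqlin}
\dot z=(-1+i)z,\qquad \dot w=(1+i\rho)w,
\end{equation}
and the solid tori $S^+=\{|z|=1,\ |w|<1\}$ and $S^-=\{|z|<1,\ |w|=1\}$. Their \emph{cores} are the circles $w=0$ and $z=0$, respectively. A point of $S^+$ with $w\ne0$ reaches $S^-$ in time $T=-\ln|w|$ at the point
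$$
\Pi(z,w)=\bigl(e^{(-1+i)T}z,\ e^{(1+i\rho)T}w\bigr).
$$
Let $C\subset\CC$ be the circle with centre $1/3$ and radius $1/3$. For a function $G$ holomorphic in $\{|z|<2\}$ put
$$
\Gamma^+=\{(1,w):w\in C\}\subset S^+,\qquad \Gamma^-=\{(z,e^{i\re G(z)}):z\in C\}\subset S^-.
$$
Each of these curves meets the corresponding core once. Let $\TT$ be the set of passage times of those points of $\Gamma^+$ which $\Pi$ maps to $\Gamma^-$.

\begin{lem}\label{lemArith}
There are an irrational $\rho$ and a function $G$ such that
\begin{itemize}
\item[(i)] $\TT$ is countable and unbounded;
\item[(ii)] for every $\lambda>1$ there are arbitrarily large $K$ with $\TT\cap[K,\lambda K]=\emptyset$.
\end{itemize}
\end{lem}

We fix these $\rho$ and $G$ from now on.

\subsection{Analytic gluing}

We use the following standard facts.
\begin{enumerate}
\item[\textbf{(A1)}] Every compact smooth manifold has an analytic structure. Smooth maps between closed analytic manifolds can be $C^1$-approximated by analytic ones, so diffeomorphic closed analytic manifolds are analytically diffeomorphic \cite{Morrey,Grauert,Hirsch}.
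\item[\textbf{(A2)}] Suppose that analytic fields $X_j$ on open sets covering an analytic manifold differ by positive analytic factors on the overlaps. Then there is a global analytic field which is a positive multiple of each $X_j$. (Apply to the logarithms of the factors the vanishing of $H^1$ for the sheaf of analytic functions \cite{Cartan,Grauert}.)
\item[\textbf{(A3)}] Let one analytic field leave a compact manifold transversally through its boundary, and let another enter a second manifold transversally. Identify these boundaries by an analytic diffeomorphism. The collars given by the flows make the union an analytic manifold with an analytic field. Its diffeomorphism type depends only on the isotopy class of the identification.
\item[\textbf{(A4)}] Every compact analytic manifold with boundary carries an analytic Morse--Smale field without closed trajectories which points inward (or outward) on the boundary. Indeed, such fields form a nonempty $C^1$-open set \cite{Smale,PdM}, and analytic fields are dense.
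\end{enumerate}

\begin{lem}\label{lemTrans}
Let $Y$ be an analytic gradient-like field on $S^m$ satisfying {\rm(G)} but not {\rm(T)}. Suppose that some trajectory goes from a hyperbolic source to an asymptotically stable rest point. Then every $M$ with $n\ge m$ carries an analytic gradient-like field $X$ satisfying {\rm(G)} but not {\rm(T)}. If all rest points of $Y$ are hyperbolic, so are those of $X$.
\end{lem}

\section{Construction of a 4-dimensional vector field}\label{secConstr}

Put $F=|z|^2-|w|^2$ and $H=\{(z,w)\in\CC^2:|F|\le1,\ |zw|<1\}$. We construct an analytic field $X$ on $S^4$ with the following properties.
\begin{enumerate}
\item[\textbf{(F1)}] $X$ is gradient-like and all its rest points are hyperbolic.
\item[\textbf{(F2)}] Three rest points $p_1,p_2,p_3$ have neighborhoods analytically identified with $H$, in which $X$ is a positive multiple of \eqref{eqlin}.
\item[\textbf{(F3)}] In the coordinates at $p_2$ we have $W^u(p_1)\cap S^+=\Gamma^+$ and $W^s(p_3)\cap S^-=\Gamma^-$. The trajectories joining two of the $p_j$ are: one from $p_1$ to $p_2$, one from $p_2$ to $p_3$, and those from $p_1$ to $p_3$ given by the points of $\Gamma^+\cap\Pi^{-1}(\Gamma^-)$.
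\item[\textbf{(F4)}] Along all other trajectories, stable and unstable manifolds are transverse.
\end{enumerate}

\emph{Step 1. One handle.} We follow \cite[Theorem 3.12]{Milnor}. Let $\Sigma$ be a closed analytic 3-manifold and $\iota:S^-\to\Sigma$ an analytic embedding. Glue $H$ to $(\Sigma\setminus\iota(\text{core}))\times[-1,1]$ by identifying each $x=(z,w)\in H$, $zw\ne0$, with $(\iota(x^-),F(x))$, where $x^-\in S^-$ lies on the trajectory of $x$. The result is a compact analytic cobordism, namely $\Sigma\times[0,1]$ with a 2-handle attached along $\iota$. Its lower boundary is $\Sigma$, and projection along trajectories identifies $S^+$ with an open subset of its upper boundary.

On the overlap, the field \eqref{eqlin} equals the downward unit field of the product multiplied by $2(|z|^2+|w|^2)$. Applying (A2) to a slight open enlargement of the cobordism, we obtain an analytic field on it with a single rest point. Reversing time and exchanging the roles of $S^\pm$, we can also attach a handle below $\Sigma$ along an embedding of $S^+$.

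\medskip
\emph{Step 2. Three handles.} Attach a handle with rest point $p_2$ above $S^3\subset\CC^2$ along $\iota_2(z,w)=(z,w)/\sqrt{1+|z|^2}$. Above the resulting cobordism attach a handle with rest point $p_1$ along
$$
\iota_1:S^-\to S^+,\qquad \iota_1(z,w)=\Bigl(e^{i\im z/10},\ \tfrac13+\bigl(\tfrac13+\tfrac1{10}\re z\bigr)w\Bigr).
$$
Below $S^3$ attach a handle with rest point $p_3$ along $\iota_2\circ\iota_3$, where
$$
\iota_3:S^+\to S^-,\qquad \iota_3(z,w)=\bigl(\zeta,\ e^{i(\re G(\zeta)+\im w/10)}\bigr),\qquad \zeta=\tfrac13+\bigl(\tfrac13+\tfrac1{10}\re w\bigr)z .
$$
The maps $\iota_1$ and $\iota_3$ send the cores onto $\Gamma^+$ and $\Gamma^-$. By (A3) we get a cobordism $W$ with an analytic field satisfying (F2) and (F3).

Each of the three attaching circles bounds an embedded disc and carries the framing determined by that disc. Hence each handle can be cancelled by a 3-handle attached on the same side: first cancel the handle of $p_1$, then that of $p_2$, and on the other side that of $p_3$. So $W$ embeds in $S^3\times[0,1]$, and as a smooth manifold $S^4=W_+\cup W\cup W_-$, with $W_+$ attached along the upper boundary of $W$ and $W_-$ along the lower one.

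\medskip
\emph{Step 3. Closing up.} By (A1) and (A4), give $W_+$ and $W_-$ analytic Morse--Smale fields without closed trajectories, pointing outward and inward, respectively. Approximate the two smooth identifications of boundaries by analytic ones.

On each boundary choose finitely many analytic fields spanning every tangent space. Composing the identification with their flows for small times gives a finite-dimensional family of analytic diffeomorphisms, for which the image of each point depends submersively on the parameters. By Sard's theorem, almost every member of this family makes two given immersed submanifolds transverse. Use this first to glue $W$ to $W_-$ so that the unstable manifolds of the $p_j$ are transverse to the stable manifolds of the rest points in $W_-$. Then glue $W_+$ so that the unstable manifolds of its rest points are transverse to the stable manifolds of all rest points in $W\cup W_-$. This gives (F1) and (F4). By (A1) and (A3), the resulting manifold is analytically diffeomorphic to $S^4$.

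\begin{proposition}\label{propG}
The field $X$ satisfies {\rm(G)}.
\end{proposition}

\begin{proposition}\label{propT}
The field $X$ does not satisfy {\rm(T)}.
\end{proposition}

By (F1), the basins of sinks form an open dense set, so some trajectory goes from a source to a sink. Thus Propositions \ref{propCrit}--\ref{propT} and Lemma \ref{lemTrans} give the first assertion of Theorem \ref{thmHyp}.

\section{Oriented shadowing property}\label{secOr}

\begin{proof}[Proof of Proposition \ref{propG}]
Call a regular trajectory \emph{special} if it joins two of the $p_j$. By (F3) and Lemma \ref{lemArith}, there are countably many special trajectories. Let $(x_1,x_2)$ be a broken trajectory.

\medskip
Case (P1): neither trajectory is special. Apply (F4) and Remark \ref{remLambda}.

\medskip
Case (P2): only the trajectory of $x_1$ is special. Then $\sg_1$ is one of the $p_j$. In its coordinates we may assume that $x_1$ and $x_2$ lie on the cores of $S^+$ and $S^-$. By (F4), the set $W^s(\sg_2)\cap S^-$ contains a disc through $x_2$ transverse to the core. This disc is a graph $\arg w=\psi(z)$ over a neighborhood of $z=0$, with $\psi$ continuous.

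The set $W^u(\sg_0)\cap S^+$ contains an analytic arc $\gamma(s)=(z(s),w(s))$ with $\gamma(0)=x_1$. The arc is not contained in the core, since otherwise there would be uncountably many special trajectories. Hence $w(s)=s^l(c+O(s))$ for some $l\ge1$ and $c\ne0$. As $s\to0+$, the first component of $\Pi(\gamma(s))$ tends to $0$. The second has the continuous argument
$$
\arg w(s)-\rho\ln|w(s)|,
$$
which tends to $+\infty$ or $-\infty$ because $\rho\ne0$. By the intermediate value theorem, $\Pi(\gamma(s_k))$ lies on the graph of $\psi$ for some sequence $s_k\to0$. Then $\gamma(s_k)\to x_1$ and $\Pi(\gamma(s_k))\to x_2$, so $(x_1,x_2)$ is glued.

\medskip
Case (P3): only the trajectory of $x_2$ is special. This is Case (P2) with time reversed. The rotation of $z$ replaces that of $w$.

\medskip
Case (P4): both trajectories are special. Then $(\sg_0,\sg_1,\sg_2)=(p_1,p_2,p_3)$, and in the coordinates at $p_2$ we may take
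\begin{equation}\label{eqpair}
x_1=(1,0)\in\Gamma^+,\qquad x_2=(0,e^{i\re G(0)})\in\Gamma^-.
\end{equation}
By Lemma \ref{lemArith}(i), there are points $y_k\in\Gamma^+$ with $\Pi(y_k)\in\Gamma^-$ and passage times tending to infinity. They lie in $W^u(p_1)\cap W^s(p_3)$, and $y_k\to x_1$, $\Pi(y_k)\to x_2$.
\end{proof}

\section{Standard shadowing property}\label{secSt}

\begin{proof}[Proof of Proposition \ref{propT}]
The trajectory segments going from $\Gamma^+$ to $S^-$ lie in a compact subset of $H$. On this subset the factor in (F2) lies between $1/c$ and $c$ for some $c\geq1$. By Lemma \ref{lemArith}(ii), choose $K_k\to\infty$ with $\TT\cap[K_k,4c^2K_k]=\emptyset$, and put $\tau_k=2cK_k$.

Suppose that $(y_k,T_k)$ glues the pair \eqref{eqpair} with $T_k/\tau_k\to1$. By (F3), the trajectory of $y_k$ crosses $\Gamma^+$ at time $o(1)$ and $\Gamma^-$ at time $T_k+o(1)$. Its passage time for the linear system \eqref{eqlin} therefore belongs to $\TT$ and lies between $(2+o(1))K_k$ and $(2c^2+o(1))K_k$. This contradicts the choice of $K_k$.
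\end{proof}

\section{A 3-dimensional vector field}\label{sec3}

Put $b=b(y)=y-y^3$ and consider the polynomial system in $\CC\times\RR$
\begin{equation}\label{eq3d}
\dot\zeta=-(1+i)\,\bar\zeta\,(\zeta^2-b^2)+b^2b'\zeta,\qquad \dot y=b^3 .
\end{equation}
Its rest points are $o=(0,0)$ and $s_\pm=(0,\pm1)$. For $\zeta\neq0$,
\begin{equation}\label{eqrad}
\frac{d|\zeta|}{dt}\le|\zeta|\bigl((\sqrt2+b')b^2-|\zeta|^2\bigr)\le|\zeta|\bigl(3b^2-|\zeta|^2\bigr).
\end{equation}
Note that $3b^2\le4/9$ for $|y|\le1$, while $\sqrt2+b'<0$ and $yb^3\le0$ for $|y|\ge1$. It follows that the field enters the ball $B=\{|\zeta|^2+y^2\le4\}$ transversally. Also, $|\zeta|$ has negative derivative when $|\zeta|\ge1$ and $|y|\le1$. Using (A3), attach to $B$ a ball with the field $\dot x=x$. We obtain an analytic field $Y$ on $S^3$ with one more rest point, a hyperbolic source $u$.

\begin{proposition}\label{prop3d}
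The field $Y$ is gradient-like, the points $s_\pm$ are asymptotically stable, and $Y$ satisfies {\rm(G)} but not {\rm(T)}.
\end{proposition}

The trajectory through $(0,2)$ goes from $u$ to $s_+$. So Propositions \ref{propCrit} and \ref{prop3d} and Lemma \ref{lemTrans} give the first assertion of Theorem \ref{thmAn}.

\begin{proof}
\emph{Limit sets.} As $t\to+\infty$ we have $b\to0$, and then $\zeta\to0$ by \eqref{eqrad}. Thus $W^s(o)\cap B=\{y=0\}\cap B$, and all other points of $B$ tend to $s_\pm$. Near $s_\pm$ the quantity $|b|$ does not increase, so \eqref{eqrad} shows that these points are asymptotically stable. Regular trajectories with $y=0$ or $|y|\ge1$ leave $B$ in backward time.

The system is symmetric under $y\mapsto-y$, so let $0<y<1$. For $y\le1/2$ the region $|\zeta|^2>3b^2$ is invariant in backward time, and by \eqref{eqrad} trajectories in it leave $B$. Hence a negative semitrajectory either leaves $B$, or eventually satisfies $|\zeta|\le\sqrt3\,b$ and tends to $o$. In particular, $Y$ is gradient-like.

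\medskip
\emph{A first integral.} Put $v=1-\zeta^2/b^2$ and introduce the time $s$ by $ds=b^2dt$. From \eqref{eq3d} we get
$$
\frac{d}{ds}\frac{\zeta}{b}=-(1+i)\frac{\bar\zeta}{b}\Bigl(\frac{\zeta^2}{b^2}-1\Bigr),\qquad \frac{dv}{ds}=-2(1+i)\,|1-v|\,v,\qquad \frac{dy}{ds}=b .
$$
So $v$ moves along a logarithmic spiral and stops only at $0$ and $1$. It is bounded in backward time exactly when it belongs to
$$
K=\{0\}\cup\{e^{-(1+i)\tau}:\tau\ge0\}.
$$
Consequently $W^u(o)\cap\{0<y<1\}$ is the set where $v\in K$. The function $J=\arg v-\ln|v|\pmod{2\pi}$ is a first integral for $v\neq0$, and it vanishes on $K\setminus\{0\}$. At a point $(e^{i\theta},y)$ with small $y>0$ we have $v=-e^{2i\theta}b^{-2}(1+O(y^2))$, whence
\begin{equation}\label{eqJ}
J\equiv\pi+2\theta+2\ln y+O(y^2)\pmod{2\pi}.
\end{equation}

\emph{Condition (G).} Up to symmetry, a broken trajectory $(x_1,x_2)$ has rest points $u,o,s_+$. We may take $x_1=(e^{i\theta_0},0)$ and $x_2\in\{y=1/2\}$. The sets $W^u(u)$ and $W^s(s_+)$ are open, so it suffices to find trajectories passing arbitrarily close to both points. By density we may assume that $v(x_2)=e^{-(1+i)\tau}$ with $\tau>0$.

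Let $x(\lambda)$ be the path in the plane $y=1/2$ with $x(0)=x_2$ and $v(x(\lambda))=e^{i\lambda}v(x_2)$. Then $J(x(\lambda))=\lambda$, so $x(\lambda)\notin W^u(o)$ for small $\lambda>0$. The negative semitrajectory of $x(\lambda)$ therefore crosses the cylinder $|\zeta|=1$ once and transversally, at a point $(e^{i\theta(\lambda)},y(\lambda))$ with $\theta$ and $y$ continuous. Since $x_2\in W^u(o)$, the time needed tends to infinity as $\lambda\to0$, so $y(\lambda)\to0$. By \eqref{eqJ} and continuity, $\theta(\lambda)+\ln y(\lambda)$ stays bounded. Hence $\theta(\lambda)\to+\infty$, and $\theta(\lambda_k)\equiv\theta_0\pmod{2\pi}$ for a sequence $\lambda_k\to0$. This proves (G).

\medskip
\emph{Failure of (T).} Take $x_1=(1,0)$, $x_2$ as above, and $\tau_k=e^{2\pi k}/2$. Suppose that this pair is glued with $T_k/\tau_k\to1$. The gluing trajectories cross the cylinder at points $(e^{i\theta_k},r_k)$ with $\theta_k\to0$ and $r_k\to0+$, and
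$$
T_k+o(1)=\int_{r_k}^{1/2}\frac{dy}{b^3}=\frac{1+o(1)}{2r_k^2}.
$$
Thus $2\ln r_k=-2\pi k+o(1)$, and \eqref{eqJ} gives $J\to\pi$ on these trajectories. But they pass through points tending to $x_2$, where $J=0$. This is a contradiction.
\end{proof}

\section{Low dimensions}\label{secLow}

\begin{proof}[Proof of the second assertion of Theorem \ref{thmHyp}]
Let $n\le3$, and let the nonwandering set of $X\in\OrientSh$ consist of finitely many hyperbolic rest points. Shadowing periodic pseudotrajectories shows that chain recurrent points are nonwandering. So $X$ is gradient-like and satisfies (G).

Let $d_k$-pseudotrajectories converge to $(x_1,\dots,x_m)$ with marks $t_{k,i}$. By Lemma \ref{lemComp}, to prove $X\in\StSh$ it suffices to find $y_k\in W^u(\sg_0)\cap W^s(\sg_m)$ with $\phi(t_{k,i},y_k)\to x_i$. This is trivial for $m\le1$. Let $m\ge2$, so that $\sg_1,\dots,\sg_{m-1}$ are saddles.

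Suppose that $\dim W^s(\sg_i)=1$ for one of these saddles. We claim that $\sg_{i-1}$ is a source. Otherwise there is a regular point $x\in W^s(\sg_{i-1})$, and by (G) it lies in the closure of $W^s(\sg_i)$. This is impossible, as that closure consists of two regular trajectories tending to $\sg_i$ and of rest points. In particular $i=1$. Likewise, if $\dim W^u(\sg_i)=1$, then $\sg_{i+1}$ is a sink and $i=m-1$.

Since $n\le3$, every saddle is of one of these two types. Reversing time if necessary, we may assume that $\sg_0$ is a source and $\dim W^s(\sg_1)=1$. Moreover, either $m=2$, or $m=3$ and $\sg_3$ is a sink.

By the Hartman--Grobman theorem there are continuous coordinates $(\xi,v)$ near $\sg_1$ and $(w,\eta)$ near $\sg_2$, with $\xi\in\RR$, in which the flow is
$$
\dot\xi=-\xi,\quad \dot v=v;\qquad\qquad \dot w=-w,\quad\dot\eta=\eta .
$$
Shifting the $x_i$ along trajectories, we place $x_1$ in the first chart, and $x_2$ (and $x_3$, if $m=3$) in the second. For $y$ near $x_2$ put $\xi(y)=e^{-r}\xi(\phi(-r,y))$, where $r$ is large and fixed. Set
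$$
\xi_k=e^{-(t_{k,2}-t_{k,1})}\xi(x_1),\qquad
\eta_k=\begin{cases}0,&m=2,\\ e^{-(t_{k,3}-t_{k,2})}\eta(x_3),&m=3.\end{cases}
$$

Apply (G) to each of the two stable separatrices of $\sg_1$, followed by $x_2$. By Lemma \ref{lemComp}(ii) we obtain points $y^\pm$ arbitrarily close to $x_2$ with $\eta(y^\pm)=0$ and $\pm\xi(y^\pm)>0$. For large $k$, the function $\xi-\xi_k$ changes sign on the segment from $(w(y^-),\eta_k)$ to $(w(y^+),\eta_k)$. Hence there are points $z_k\to x_2$ with $\xi(z_k)=\xi_k$ and $\eta(z_k)=\eta_k$.

Put $y_k=\phi(-t_{k,2},z_k)$. The linear equations give $\phi(t_{k,i},y_k)\to x_i$ for all $i$. For large $k$ we have $y_k\in W^u(\sg_0)$, because this set is open. Also $y_k\in W^s(\sg_m)$, because either $\eta_k=0$ and $m=2$, or $\sg_m$ is a sink.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thmAn}]
Let $X\in\OrientSh$ be analytic; clearly $X\not\equiv0$. If $n=1$, there are finitely many rest points. No trajectory passes through one of them, so shadowing forces each to be attracting or repelling, and \cite{Kom,Mur1} apply. Let $n=2$.

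If there are infinitely many rest points, they contain an analytic arc. Near a generic point of the arc, in suitable coordinates, the arc is $\{y=0\}$ and $X=y^lZ$ with $Z$ nonvanishing. In a flow box of $Z$, every trajectory of $X$ moves monotonically along one trajectory of $Z$. So a pseudotrajectory drifting along the arc and back cannot be shadowed. Hence there are finitely many rest points.

It is proved in \cite{JOR} that, for a surface flow with oriented shadowing and finitely many rest points, every chain recurrent class is minimal. By Schwartz's theorem \cite{Schwartz}, each class is then a rest point, a closed trajectory, or the whole surface. In the last case there are no rest points and \cite{Kom} applies.

Otherwise every closed trajectory is isolated. Indeed, if not, the square of its analytic return map would be the identity, and its class would not be minimal. If there were infinitely many closed trajectories, a sequence of them would converge in the Hausdorff metric to a chain transitive set, which must then be a rest point. But limit cycles of an analytic planar field cannot shrink to a rest point \cite{Ecalle,Ily}. Thus the nonwandering set consists of finitely many rest points and closed trajectories, and $X\in\StSh$ by \cite[Theorem 1.2]{Mur2}.
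\end{proof}

\section{Lipschitz oriented shadowing property}\label{secLip}

Structurally stable fields have the Lipschitz shadowing property \cite{PilFlow}, so we need only prove the converse in Theorem \ref{thmLip}. Let $X$ have the Lipschitz oriented shadowing property with constant $L$. Put $f=\phi(1,\cdot)$, and for $\xi\in T_x^*M$ and $k\in\ZZ$ put $\xi_k=\xi\circ(Df^k(x))^{-1}$. Let $\mathcal A\subset T^*M$ be the closure of the set of covectors $\xi$ at regular points $x$ with $\xi(X(x))=0$. This set is invariant. The next lemma replaces the estimates of \cite{PPT} that use $h\in\Rep(Ld)$.

\begin{lem}\label{lemAdj}
If $\xi\in\mathcal A$ and $\sup_{k\in\ZZ}|\xi_k|<\infty$, then $\xi=0$.
\end{lem}

\begin{proof}
Let $\nu=2\max_{|\tau|\le1}\|D\phi(\tau,\cdot)\|$. We show that for all $\xi\in\mathcal A$ and $N\ge1$
\begin{equation}\label{eqadj}
\sum_{k=1}^N|\xi_k|\le L\nu\,(|\xi_0|+|\xi_N|).
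\end{equation}
By continuity we may assume that $\xi$ is based at a regular point $x$. Put $x_k=f^k(x)$ and choose unit vectors $e_k\in T_{x_k}M$ with $\xi_k(e_k)=|\xi_k|$. Define $v_0=0$ and $v_{k+1}=Df(x_k)v_k+e_{k+1}$, so that $\xi_N(v_N)=\sum_{k=1}^N|\xi_k|$.

For $0\le k\le N$ and $t\in[k,k+1)$ put $g(t)=\phi(t-k,\exp_{x_k}(\delta v_k))$, and extend $g$ to $\RR$ by exact trajectories. Its jumps have size $\delta+o(\delta)$, so it is a $\nu\delta$-pseudotrajectory for small $\delta$. Let $y$ and $h$ satisfy \eqref{eqsh} with $\ep=L\nu\delta$ and $h(0)=0$.

For $t\in[0,N]$, both $\phi(t,y)$ and $\phi(h(t),y)$ lie within $O(\delta)$ of $\phi(t,x)$; here the constants may depend on $x$ and $N$. There are $c,s_0>0$ such that $\dist(\phi(s,z),z)\ge c|s|$ for $|s|\le s_0$ and all $z$ near the regular segment $\phi([0,N],x)$. Since $h(t)-t$ is continuous and vanishes at $0$, it cannot reach $\pm s_0$ when $\delta$ is small. Therefore $h(t)-t=O(\delta)$ on $[0,N]$.

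Along a sequence $\delta\to0$ we thus have $\delta^{-1}\exp_x^{-1}y\to e$ and $\delta^{-1}(h(N)-N)\to s$. Inequality \eqref{eqsh} at $t=0$ and $t=N$ gives
$$
|e|\le L\nu,\qquad |v_N-Df^N(x)e-sX(x_N)|\le L\nu .
$$
Applying $\xi_N$, which annihilates $X(x_N)$, we obtain \eqref{eqadj}.

If the sequence $|\xi_k|$ is bounded, then \eqref{eqadj}, applied to $\xi_{-N}$ with $2N$ in place of $N$, shows that it is summable. The right-hand side of this inequality then tends to $0$ as $N\to\infty$, so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLip}]
\emph{Rest points are hyperbolic.} Let $\sg$ be a rest point which is a limit of regular points $x_j$. Work in coordinates and put $A=DX(\sg)$, so that $\xi_k=\xi e^{-kA}$ at $\sg$.

Suppose that $A=0$ or that $A$ has a nonzero imaginary eigenvalue. Then there is a two-dimensional space $E$ of covectors at $\sg$ with bounded orbits. Choose unit covectors in $E$ annihilating $X(x_j)$. Any limit of them lies in $E\cap\mathcal A$, contrary to Lemma \ref{lemAdj}.

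Suppose that $A\ne0$ is singular. Take $\xi\ne0$ with $\xi A=0$ and $v$ with $Av\ne0$. Since $X(\sg+tv)/t\to Av\in\ker\xi$ as $t\to0$, we have $\xi\in\mathcal A$. The orbit of $\xi$ is constant, again a contradiction.

So every boundary point of the set of rest points is hyperbolic, and hence isolated. As $M$ is connected and $X\not\equiv0$, all rest points are hyperbolic.

\medskip
\emph{Transversality.} Let a regular point $x$ lie on the stable manifold of one trajectory of a hyperbolic set and on the unstable manifold of another; rest points are allowed. Both manifolds are tangent to $X(x)$. A covector $\xi$ annihilating both tangent spaces therefore belongs to $\mathcal A$, and hyperbolicity gives $\xi_k\to0$ as $k\to\pm\infty$. By Lemma \ref{lemAdj}, $\xi=0$, so the intersection is transverse. In particular, no rest point has a homoclinic trajectory, since its invariant manifolds have complementary dimensions and would share the direction of $X$.

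\medskip
\emph{Rest points are isolated in the chain recurrent set.} Choose $r>0$ so that every semitrajectory staying within $2r$ of a rest point $\sg$ tends to $\sg$, and the only complete trajectory staying there is $\sg$ itself. A chain recurrent point $z\ne\sg$ lies on arbitrarily fine closed chains which leave the $2r$-neighborhood of $\sg$. If such points accumulate at $\sg$, we get arbitrarily fine pseudotrajectories which leave this neighborhood and equal $\sg$ for large $|t|$. A trajectory shadowing one of them with $\ep<r$ is homoclinic to $\sg$, which is impossible.

\medskip
\emph{Conclusion.} The regular chain recurrent points thus form a compact invariant set $\Lambda$, and the flow restricted to $\Lambda$ is chain recurrent \cite{Conley}. A linear flow on a vector bundle over a compact chain recurrent base is hyperbolic if it has no nonzero bounded orbits \cite{Selgrade,SS}. By Lemma \ref{lemAdj} this applies to the annihilator of $X$ over $\Lambda$. Hence the dual flow on $TM/\RR X$ is hyperbolic, and $\Lambda$ is a hyperbolic set \cite{SS}.

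The whole chain recurrent set is therefore hyperbolic, which implies Axiom A \cite{FS}. The strong transversality condition was proved above. Together they imply structural stability \cite{Rob}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lemComp}}

Write $x\leadsto x'$ if arbitrarily fine pseudotrajectories lead from $x$ to $x'$ in time at least $1$. This relation is transitive, and $x\leadsto x$ only for rest points. Let $\alpha(x)$ and $\omega(x)$ denote the limits of the trajectory of $x$. Then $\alpha(x)\leadsto x\leadsto\omega(x)$, so $\omega(x)\leadsto\alpha(x)$ is impossible for regular $x$. If $g_k(t_k)\to x$, then $g_k(t_k+\cdot)\to\phi(\cdot,x)$ uniformly on compact sets. If also $g_k(t_k')\to x'$ and $t_k'-t_k\to+\infty$, it follows that $\omega(x)\leadsto\alpha(x')$.

\medskip
Item (i). Consider subsequences with times $t_{k,1},\dots,t_{k,m}$ such that $t_{k,i+1}-t_{k,i}\to+\infty$ and each $g_k(t_{k,i})$ converges to a regular point $x_i$. By the above, the points $\alpha(x_i)$ are distinct, so $m$ is bounded. Take a subsequence with maximal $m$.

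For every $\eta>0$ there is $R$ such that, for large $k$, the point $g_k(t)$ is within $\eta$ of some rest point whenever $|t-t_{k,i}|\ge R$ for all $i$. Otherwise a diagonal subsequence would have one more regular limit. If $\eta$ and $d_k$ are small, $g_k$ cannot pass between the $\eta$-neighborhoods of different rest points without leaving their union. So on each of the $m+1$ remaining intervals it stays near a single rest point. For large $R$ this point is $\omega(x_i)$ if the interval follows $t_{k,i}$, and $\alpha(x_{i+1})$ if it precedes $t_{k,i+1}$. This proves (i).

\medskip
Item (ii). The difference $s_{k,i+1}-s_{k,i}$ has no bounded subsequence, since $x_i$ and $x_{i+1}$ lie on different trajectories. No subsequence tends to $-\infty$, since that would give $x_i\leadsto x_{i+1}\leadsto x_i$. So it tends to $+\infty$.

Suppose that, along a subsequence, the trajectories have a regular limit $x$ at times between $s_{k,i}$ and $s_{k,i+1}$ diverging from both. Then $\sg_i\leadsto x\leadsto\sg_i$; for $i=0$ and $i=m$ we use $y_k\in W^u(\sg_0)\cap W^s(\sg_m)$. This is impossible, and we conclude as in (i).

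\medskip
Item (iii). Choose $R$ for both sequences and $\eta=\ep/2$. Let $h(t)=t-t_{k,i}+s_{k,i}$ for $|t-t_{k,i}|\le R$. Extend $h$ affinely between these intervals and with slope $1$ on the two unbounded intervals. For large $k$, inequality \eqref{eqsh} holds near the marks by uniform convergence. It holds elsewhere because both points are within $\ep/2$ of the same $\sg_i$. \qed

\subsection{Proof of Lemma \ref{lemArith}}

Put $z_T=e^{(-1+i)T}$. The circle $C$ is given by $|z|^2=\frac23\re z$, so $z_T\in C$ exactly when $\cos T=\frac32e^{-T}$. The positive roots of this equation form a discrete set, and the large ones are
$$
\theta_k=\pi/2+\pi k+O(e^{-\pi k}).
$$
For a root $T$, the points of $C$ of modulus $e^{-T}$ are $z_T$ and $\bar z_T$, with arguments $\pm T$. Hence $\TT$ consists of the roots which satisfy, for one of the signs,
\begin{equation}\label{eqcong}
(\rho\pm1)T\equiv\re G(z_T)\pmod{2\pi}.
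\end{equation}

\medskip
Item (i). Enumerate the rationals as $r_1,r_2,\dots$. Starting from $\rho_0=0$ and $G_0=0$, we construct numbers $\rho_j$, polynomials $G_j$ and roots $T_1<T_2<\cdots$ such that $(\rho_j,G_j)$ satisfies \eqref{eqcong}, with the plus sign, for $T_1,\dots,T_j$.

Given these data at step $j$, take a polynomial $P$ with $P(z_{T_l})=T_l$ for $l\le j$. For every real $\delta$, the pair $(\rho_j+\delta,\,G_j+\delta P)$ satisfies the same $j$ congruences. For a further root $T$ the congruence reads
$$
\delta\,\bigl(T-\re P(z_T)\bigr)\equiv\re G_j(z_T)-(\rho_j+1)T\pmod{2\pi}.
$$
The coefficient of $\delta$ tends to infinity with $T$. So for large $T$ there are two distinct solutions $\delta$, both as small as we wish. Choose $T=T_{j+1}$ and $\delta$ such that $\rho_j+\delta\ne r_{j+1}$ and
$$
|\delta|\bigl(1+\max_{|z|\le2}|P(z)|\bigr)<2^{-j},\qquad |\delta|<2^{-j-2}|\rho_l-r_l|\quad(1\le l\le j).
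$$
Put $\rho_{j+1}=\rho_j+\delta$ and $G_{j+1}=G_j+\delta P$. Then $\rho_j\to\rho$, and $G_j\to G$ uniformly on $\{|z|\le2\}$. The number $\rho$ differs from every $r_l$, and all the $T_j$ belong to $\TT$.

\medskip
Item (ii). Write $\|\cdot\|$ for the distance to $\ZZ$. If $\theta_k\in\TT$, then reducing \eqref{eqcong} modulo $\pi$ gives, for either sign,
$$
\|k\rho-c\|=O(e^{-\pi k}),\qquad c=\frac{\re G(0)}{\pi}-\frac{\rho+1}{2}.
$$
Suppose that (ii) fails. Then there is a constant $\mu$ such that for every large integer $K$ we have $\theta_k,\theta_{k'}\in\TT$ for some $K\le k<k'\le\mu K$. Hence $\|(k'-k)\rho\|=O(e^{-\pi K})$. So there is a fraction $a_K$ with denominator at most $\mu K$ and $|\rho-a_K|=O(e^{-\pi K})$.

If $a_K\ne a_{K+1}$, these fractions differ by at least $\mu^{-2}(K+1)^{-2}$, which is impossible for large $K$. Thus the sequence $a_K$ is eventually constant and $\rho$ is rational, a contradiction. \qed

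\subsection{Proof of Lemma \ref{lemTrans}}

\emph{Raising the dimension.} On $S^m\times[-1,1]$ consider the system $\dot x=Y(x)$, $\dot y=-y$. Using (A3), cap both ends by balls with linear sources. We obtain an analytic gradient-like field on $S^{m+1}$ in which hyperbolic rest points remain hyperbolic and asymptotically stable ones remain so.

If $\sg_0$ lies in the equator $\{y=0\}$, then so does $W^u(\sg_0)$. A broken trajectory starting at such a point is therefore glued by exactly the same sequences as for $Y$. In particular, (T) fails.

For any other broken trajectory $(x_1,x_2)$, the point $\sg_0$ is a new source and $x_2$ lies in the equator. We may take $x_1=(x_1',y)$ with $x_1'\in W^s(\sg_1)$ and $y\ne0$. If $x_1'$ is regular, let $(y_k,T_k)$ glue $(x_1',x_2)$ for $Y$. If $x_1'=\sg_1$, put $y_k=\phi(-k,x_2)$ and $T_k=k$. In both cases $T_k\to+\infty$, so $((y_k,y),T_k)$ glues $(x_1,x_2)$. Thus (G) holds.

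The new sources are joined by trajectories to every asymptotically stable rest point. By induction we may therefore assume that $m=n$.

\medskip
\emph{Passing from $S^n$ to $M$.} Let $u$ and $s$ be the source and the stable rest point from the hypothesis. Remove from $S^n$ a small ball $D$ around $u$ whose boundary is analytic and transverse to $Y$. The set $U=\partial D\cap W^s(s)$ is open and nonempty. Remove a ball $D'$ from $M$, and by (A4) give $M\setminus D'$ a Morse--Smale field without closed trajectories pointing out through $\partial D'$. Let $K\subset\partial D'$ be the set of points whose trajectories do not come from a source. It is a closed proper subset of the sphere $\partial D'$.

Hence there is a diffeomorphism $\partial D'\to\partial D$, isotopic to the standard one, which maps $K$ into $U$. By (A1) we may take it analytic. Gluing by (A3) gives an analytic gradient-like field $X$ on $M\#S^n\cong M$.

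Let $(x_1,x_2)$ be a broken trajectory of $X$. Suppose first that $\sg_1\in M\setminus D'$. The trajectory of $x_2$ either stays in $M\setminus D'$ or passes through $K$ into the open set $W^s(s)$. So both intersections are transverse, and Remark \ref{remLambda} applies.

Suppose now that $\sg_1\in S^n\setminus D$, and take $x_1$ in the interior of this positively invariant set. Then $(x_1,x_2)$ is also a broken trajectory of $Y$, and all broken trajectories of $Y$ with two links arise in this way. If the trajectory of $x_1$ does not cross $\partial D$, then $W^u(\sg_0)$ is the same for both fields. If it does, it crosses outside $U$, since $\sg_1\ne s$. It then comes from a source for both fields, and both unstable sets contain a neighborhood of $x_1$. In either case the pair is glued by the same sequences for $X$ and for $Y$. Hence $X$ satisfies (G) but not (T). \qed

\begin{thebibliography}{99}

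\bibitem{Cartan} H. Cartan, Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes, Bull. Soc. Math. France 85 (1957), 77--99.

\bibitem{Conley} C. Conley, Isolated Invariant Sets and the Morse Index, CBMS Regional Conf. Ser. 38, AMS, 1978.

\bibitem{Ecalle} J. \'Ecalle, Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac, Hermann, 1992.

\bibitem{FS} J. Franke, J. Selgrade, Hyperbolicity and chain recurrence, J. Differential Equations 26 (1977), 27--36.

\bibitem{Grauert} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. 68 (1958), 460--472.

\bibitem{Hirsch} M. Hirsch, Differential Topology, Springer, 1976.

\bibitem{Ily} Yu. Ilyashenko, Finiteness Theorems for Limit Cycles, AMS, 1991.

\bibitem{JOR} S. Jain, P. Oprocha, E. Rego, Shadowing in the presence of singularities: oriented versus standard shadowing, entropy and the structure of recurrent sets, arXiv:2608.12165.

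\bibitem{Kom} M. Komuro, One-parameter flows with the pseudo orbit tracing property, Monatsh. Math. 98 (1984), 219--253.

\bibitem{Milnor} J. Milnor, Lectures on the $h$-Cobordism Theorem, Princeton Univ. Press, 1965.

\bibitem{Morrey} C. Morrey, The analytic embedding of abstract real-analytic manifolds, Ann. of Math. 68 (1958), 159--201.

\bibitem{Mur1} S. Murakami, Oriented and standard shadowing properties for topological flows, arXiv:2205.09002.

\bibitem{Mur2} S. Murakami, Oriented and standard shadowing properties on closed surfaces, arXiv:2302.02120.

\bibitem{PdM} J. Palis, W. de Melo, Geometric Theory of Dynamical Systems, Springer, 1982.

\bibitem{PPT} K. Palmer, S. Pilyugin, S. Tikhomirov, Lipschitz shadowing and structural stability of flows, J. Differential Equations 252 (2012), 1723--1747.

\bibitem{PilFlow} S. Pilyugin, Shadowing in structurally stable flows, J. Differential Equations 140 (1997), 238--265.

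\bibitem{PilBook} S. Pilyugin, Shadowing in Dynamical Systems, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{PilTikh} S. Pilyugin, S. Tikhomirov, Vector fields with the oriented shadowing property, J. Differential Equations 248 (2010), 1345--1375.

\bibitem{Rob} C. Robinson, Structural stability of $C^1$ flows, in: Dynamical Systems, Warwick 1974, Lecture Notes in Math. 468, Springer, 1975.

\bibitem{SS} R. Sacker, G. Sell, Existence of dichotomies and invariant splittings for linear differential systems I, II, J. Differential Equations 15 (1974), 429--458; 22 (1976), 478--496.

\bibitem{Schwartz} A. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds, Amer. J. Math. 85 (1963), 453--458.

\bibitem{Selgrade} J. Selgrade, Isolated invariant sets for flows on vector bundles, Trans. Amer. Math. Soc. 203 (1975), 359--390.

\bibitem{Smale} S. Smale, On gradient dynamical systems, Ann. of Math. 74 (1961), 199--206.

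\bibitem{Tikh} S. Tikhomirov, An example of a vector field with the oriented shadowing property, arXiv:1403.7378.

\end{thebibliography}

\end{document}
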